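# Exact Certificates and Advice-Free Hierarchies

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a time hierarchy theorem for Merlin–Arthur protocols in which Arthur's use of his coins is described by a Boolean formula. For every $\varepsilon>0$, such protocols decide more languages in time $n^{(\log\log n)^{\varepsilon}}$ than in polynomial time. The theorem is unconditional, concerns languages rather than promise problems, and uses no advice. We also obtain a strict quasi-polynomial hierarchy for protocols whose verifier uses space logarithmic in its running time.

The proof removes the bounded-error promise on long stretches of input lengths, using succinct certificates that a randomized verifier can check for exact correctness. The witness-chaining argument of Fortnow and Santhanam turns this simulation into a separation. For unrestricted verifiers the problem remains open, but we show that a collapse of their quasi-polynomial hierarchy would imply that $\mathsf P$ has no quasi-polynomial-size formulas.

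## 1 Introduction

Does a randomized verifier gain anything from a little more time? For deterministic verifiers the answer has been known since Cook's hierarchy theorem [Coo72]. For randomized ones, diagonalization runs into a familiar difficulty. The diagonalizing machine must simulate other machines, and some of these accept with probability close to $1/2$. If it copies that behavior on even one input, it no longer decides a language.

The translation argument of Karpinski and Verbeek [KV87] avoids the difficulty by brute force. It separates polynomial time from time $g(n)$ when some fixed iterate of $g$ grows exponentially. It says nothing about $g(n)=n^{\log n}$, or about any other quasi-polynomial bound.

The tighter hierarchies known for bounded-error time all change the question. Some allow advice [Bar02, FS04, FST05, MP06], some allow mistakes on a fraction of the inputs [FS04, Per07], and some rest on unproven hypotheses [CNS99, LOS21]. There is an advice-free hierarchy for oblivious symmetric alternation [GLV24], but it relies on the small circuits which that model possesses.

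Fortnow and Santhanam [FS10] approached hierarchies with a different concern: the input lengths witnessing a separation may be very far apart. They called a simulation *robust* if it works on long polynomial stretches of lengths, and they reproved Cook's theorem in a way that rules out robust simulations. Their argument has a second use. To prove a bounded-error hierarchy, it is enough to enforce the promise everywhere while preserving the intended answers only on occasional long stretches.

We do this for the following protocols. Arthur reads the input and Merlin's proof, performs an arbitrary deterministic computation, and writes down a Boolean formula. He then evaluates the formula on random bits. Let $\mathsf{FMA}[t]$ be the class of languages with such protocols running in time polynomial in $t$. The polynomial-time class lies between $\mathsf{NP}$ and $\mathsf{MA}$, contains bounded-error $\mathsf{NC}^1$, and is not known to differ from $\mathsf{NEXP}$.

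We show the following.

- For all rationals $0\le a<b$,
$$\mathsf{FMA}\big[n^{(\log\log n)^a}\big]\subsetneq \mathsf{FMA}\big[n^{(\log\log n)^b}\big].$$
The case $a=0$ is polynomial time.
- For all rationals $1\le a<b$,
$$\mathsf{FMA}\big[2^{(\log n)^a}\big]\subsetneq\mathsf{FMA}\big[2^{(\log n)^b}\big].$$
The same holds for verifiers that use space logarithmic in their time bound and have two-way access to the proof and the coins.
- The second hierarchy holds for unrestricted Merlin–Arthur protocols unless $\mathsf P$ requires formulas of more than quasi-polynomial size.

We know of no earlier unconditional, worst-case, advice-free hierarchy with even a quasi-polynomial gap for a bounded-error time class, apart from classes with a known syntactic characterization.

These results fall short of the full goal in three ways. They give no new unconditional hierarchy for unrestricted $\mathsf{MA}$ or for $\mathsf{BPP}$. The gap is slightly more than polynomial. Finally, the separations are proved only for infinitely many lengths, and we do not show that they are significant in the sense of [FS10].

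### 1.1 Intuition and Techniques

Suppose that some nondeterministic computation, possibly a very long one, produces a pseudorandom generator. Then "Arthur accepts with high probability" can be replaced by an exact statement about that computation. To check the statement quickly, Arthur could ask Merlin for small formulas describing a probabilistically checkable proof. However, the best formulas of the permitted size might describe a proof that is only partly correct. The promise would then fail again.

Our main step is to let Arthur check a succinct proof *exactly*. Correctness of such a proof says that a small formula $C$ on $\ell$ variables is identically zero. In the Merlin–Arthur protocols of [AW09, Wil16], Merlin proves this by sending a univariate polynomial, and Arthur sums over some of the variables himself. We let Arthur sum over just enough variables that Merlin's message is a short list of tables indexed by $\ell-1$ bits.

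Merlin describes these tables by formulas too. If they are exactly of low degree, then Arthur's test either always passes or fails with constant probability. Being exactly of low degree says, in turn, that a small formula on $\ell-1$ variables is identically zero. So we recurse until exhaustive search becomes affordable.

Merlin's formulas might not exist. In that case, as in the easy witness method [Kab01, IKW02], the point where he gets stuck supplies a certifiably hard function. This gives a generator that fools much larger formulas, while the running time of the nondeterministic computation grows only polynomially. We try again with the new generator at a larger input length. Failure cannot continue forever, since the permitted formulas eventually become as large as the whole computation. This is an instance of the iterative win–win method of [CLORS23], which Ren and Williams [RW26] recently applied to promise Merlin–Arthur queries.

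The outcome is a simulation that is correct on one stretch of lengths at a time, and only for inputs with a particular prefix. That is too little for the classical proofs of Cook's theorem, but it is enough for witness chaining. The prefix belongs to the input, so no advice appears in the final statement.

## 2 Preliminaries

### 2.1 Formulas, Time Bounds and Protocols

Logarithms are to base two. Formulas use constants, negations, and binary AND and OR gates. Size counts leaves, and depth counts binary gates. We write $D(f)$ for the least depth of a formula for $f$.

A function of $\ell$ variables has $D(f)\le2\ell$. A formula of size $s$ has an equivalent formula of depth $O(\log s)$ [Spi71]. On inputs of total length $N$, iterated addition, iterated multiplication, comparison and division with remainder have formulas of depth $O(\log N)$ for each output bit, constructible in time $N^{O(1)}$ [BCH86]. In particular, so do parity and majority.

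A nonempty list of $s$-bit strings *fools size $s$* if, for every formula of size at most $s$ on $s$ variables, the fraction of the list that it accepts is within $1/10$ of its acceptance probability.

A function $t$ is *nice* if it is nondecreasing, at least $n$, at most quasi-polynomial, and computable in time $t(n)^{O(1)}$. Nice functions are closed under composition. We write $t^{(j)}$ for the $j$-fold iterate of $t$. With $\nu=\lceil\log(n+4)\rceil$, define for rational $a$
$$\mathrm{ap}_a(n)=2^{\nu\lceil\lceil\log\nu\rceil^a\rceil}\quad(a\ge0),\qquad \mathrm{qp}_a(n)=2^{\lceil\nu^a\rceil}\quad(a\ge1).$$
These are nice versions of the bounds in the introduction. The function $\mathrm{ap}_a\circ\mathrm{ap}_b$ is polynomially related to $\mathrm{ap}_{a+b}$, and $\mathrm{qp}_a\circ\mathrm{qp}_b$ is polynomially related to $\mathrm{qp}_{ab}$.

**Definition 1.** A *verifier* is a deterministic machine $A$ which, given an input $x$ and a proof $y$, prints a Boolean circuit $A(x,y)$, called its *test*. It is a *protocol* for $L$ if for every $x$:

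- if $x\in L$, then some test $A(x,y)$ accepts at least $2/3$ of its inputs;
- if $x\notin L$, then every test $A(x,y)$ accepts at most $1/3$ of its inputs.

$\mathsf{MA}[t]$ consists of the languages with a protocol whose proof length and running time are $t(|x|)^{O(1)}$. For $\mathsf{FMA}[t]$ we also require the tests to be printed as formulas. An $\mathsf{MA}[t]$ protocol is *shallow* if each of its tests is equivalent to some formula of size $t(|x|)^{O(1)}$.

Every $\mathsf{FMA}[t]$ protocol is shallow. Our lower bound holds against all shallow protocols, whether or not their formulas can be found efficiently.

### 2.2 Programs and Claims

Fix a universal one-tape nondeterministic machine with polynomial simulation overhead. We call its inputs *programs*. A program *produces* objects of some kind in time $T$ if all its paths halt within $T$ steps, at least one path accepts, and every accepting path outputs an object of that kind. Different paths may output different objects.

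A *claim* is a pair $(z,\lambda)$ with $|z|\le 2^\lambda$. It is *true* if the program $z$ has an accepting path of at most $2^\lambda$ steps.

All constants $c_0,c_1,\dots$ below are absolute.

## 3 Exact Certificates

Fix a claim $(z,\lambda)$ and an integer $\mu\ge2$ with $|z|,\lambda\le2^\mu$. For a constant $c_0$ chosen below, put
$$\ell_0=2\lambda+4,\qquad \ell_i=\ell_0-i,\qquad \Delta=c_0\mu,\qquad \beta=\Delta+2,\qquad J=\max(0,\ell_0-\beta).$$

A *$\mu$-certificate* consists of:

- a prime $p\equiv1\pmod{2^{\ell_0}}$ with $O(\ell_0)$ bits, and an element $\omega\in\mathbb F_p$ with $\omega^{2^{\ell_0-1}}=-1$;
- tuples $E_0,\dots,E_J$ of formulas of depth at most $\mu$, where the formulas in $E_i$ have $\ell_i$ variables.

Linnik's theorem [Lin44] says that the least prime congruent to $1$ modulo $m$ is at most $m^{O(1)}$. We fix the bound on the length of $p$ accordingly, so that suitable $p$ and $\omega$ always exist.

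Each $E_i$ is meant to describe some tables. From $E_i$ we build a formula $C_i$ on $\ell_i$ variables that outputs $1$ wherever those tables violate a local constraint.

**Level $0$.** The constantly many formulas in $E_0$ encode the cells of a $2^{\lambda+2}\times2^{\lambda+2}$ Cook–Levin tableau. On a cell address, $C_0$ checks the window at that address and the border conditions. It also checks that row $0$ is the initial configuration on $z$, and that row $2^\lambda$ contains no non-accepting state. Halting configurations repeat. Thus $C_0\equiv0$ exactly when $E_0$ describes an accepting tableau for the claim.

**Level $i+1$, for $0\le i<J$.** Put
$$h=\ell_i-\beta,\qquad e=\ell_{i+1}=h+\Delta+1,\qquad \zeta=\omega^{2^{\ell_0-e}}.$$
Then $h\ge 1$ and $\zeta$ has order $2^e$. The tuple $E_{i+1}$ is meant to describe univariate polynomials $X_1,\dots,X_h$ of degree less than $2^h$, and a polynomial $G$ of degree less than $2^{e-1}$.

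Let $P$ be one of these $h+1$ names, with intended degree bound $2^r$. The tuple describes arrays $P^0,\dots,P^r$ over $\mathbb F_p$. The array $P^k$ is indexed by $e$ bits, parsed as $(\sigma,u)$ with $\sigma\in\{0,1\}^k$ and $0\le u<2^{e-k}$. Each array is given by $\lceil\log p\rceil$ formulas, whose outputs are read as an integer modulo $p$.

Writing $u'=u\bmod 2^{e-k-1}$, the constraints are
$$P^k(\sigma,u)=P^{k+1}(\sigma0,u')+\zeta^{2^ku}\,P^{k+1}(\sigma1,u')\qquad(0\le k<r),\tag{1}$$
$$P^r(\sigma,u)=P^r(\sigma,0),\tag{2}$$
and, for every $0\le a<2^h$ with bits $a_1,\dots,a_h$,
$$X_j^0(a2^{\Delta+1})=a_j\quad(1\le j\le h),\qquad G^0(a2^{\Delta+1})=0.\tag{3}$$
Constraint (1) is the fast Fourier transform recursion, which is also used for low-degree testing in [BBHR18]. On an $e$-bit index, $C_{i+1}$ outputs the OR of the $O(\ell_0^2)$ possible violations at that index.

All addresses in (1)–(3) are obtained by copying or fixing bits of the index. The factor $\zeta^{2^ku}$ is a product of precomputed constants selected by the bits of $u$. Hence $C_{i+1}$ has depth $\mu+O(\log\ell_0)$. Likewise, $C_0$ has depth $\mu+O(\log|z|+\log\ell_0)$. The implied constants do not depend on $c_0$, so we can choose $c_0$ such that **every $C_i$ has depth at most $\Delta$**. The depth does not accumulate, because $C_{i+1}$ never refers to $C_i$.

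Consecutive levels are linked by a random test. Let $\widetilde C_i$ be the usual arithmetization of $C_i$, in which NOT, AND and OR become $1-v$, $vw$ and $1-(1-v)(1-w)$. It has degree at most $2^\Delta$ and agrees with $C_i$ on Boolean inputs. *Test $i$* chooses $0\le u<2^e$ uniformly and checks in $\mathbb F_p$ that
$$G^0(u)=\sum_{b\in\{0,1\}^\beta}\widetilde C_i\big(X_1^0(u),\dots,X_h^0(u),b\big).\tag{4}$$

**Definition 2.** A certificate is *valid* if $C_J\equiv0$ and each of the tests $0,\dots,J-1$ passes with probability $1$.

**Lemma 3.** *Let $0\le i<J$.*

*(a) If $C_{i+1}\equiv0$, then test $i$ passes either with probability $1$ or with probability less than $1/2$. In the first case $C_i\equiv0$.*

*(b) If $C_i\equiv0$, then from $C_i,p,\omega$ one can compute in time $2^{O(\ell_0+\mu)}$ a set of "prescribed" arrays with the following property. Whenever $E_{i+1}$ describes them, $C_{i+1}\equiv0$ and test $i$ always passes.*

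*Proof.* (a) We show by downward induction on $k$ that, for each $\sigma\in\{0,1\}^k$, there is a polynomial $P_\sigma$ of degree less than $2^{r-k}$ with $P^k(\sigma,u)=P_\sigma(\zeta^{2^ku})$ for all $u$. For $k=r$ this is (2). For $k<r$, constraint (1) lets us take
$$P_\sigma(Y)=P_{\sigma0}(Y^2)+Y\,P_{\sigma1}(Y^2).\tag{5}$$

So the arrays $X_j^0$ and $G^0$ list the values, at the powers of $\zeta$, of polynomials $X_j$ and $G$ within the intended degree bounds. The polynomial
$$G(Y)-\sum_b\widetilde C_i\big(X_1(Y),\dots,X_h(Y),b\big)$$
has degree less than $2^{h+\Delta}=2^{e-1}$. If it is nonzero, fewer than half of the $2^e$ choices of $u$ pass the test. If it is zero, all of them pass. In that case (3) gives $\sum_b C_i(a,b)=0$ in $\mathbb F_p$ for every $a$. As an integer this sum lies between $0$ and $2^\beta<p$, so $C_i\equiv0$.

(b) Let $X_j$ be the unique polynomial of degree less than $2^h$ that takes the values required by (3). Set $G=\sum_b\widetilde C_i(X_1,\dots,X_h,b)$. Since $C_i\equiv0$, the polynomial $G$ also satisfies (3). Split each polynomial repeatedly into even and odd parts as in (5), and tabulate the parts. $\square$

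The next lemma says that no certificate is borderline.

**Lemma 4.** *A claim with a valid certificate is true. Moreover, from a purported $\mu$-certificate one can print, in time $2^{O(\mu\log\mu)}$, a formula that accepts with probability $1$ if the certificate is valid and with probability at most $1/4$ otherwise.*

*Proof.* For a valid certificate, Lemma 3(a) gives $C_{J-1}\equiv0,\dots,C_0\equiv0$ in turn. Thus the claim is true.

The verifier checks the syntax, the conditions on $p$ and $\omega$ (using [AKS04] for primality), and the identity $C_J\equiv0$. The last check is by exhaustive search over at most $2^\beta$ inputs. If a check fails, it prints the constant $0$. Otherwise it prints the AND of two independent runs of every test.

Suppose that an invalid certificate passes the deterministic checks. Let $i$ be the largest index whose test does not always pass. Lemma 3(a), applied downward from $C_J$, gives $C_{i+1}\equiv0$. Therefore test $i$ passes with probability less than $1/2$, and both of its runs pass with probability less than $1/4$.

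It remains to write (4) as a formula of depth $O(\mu\log\mu)$. We use Chinese remaindering, as in [Jun85]. Evaluated over the integers, the right side of (4) has $O(2^\Delta\ell_0+\beta)=2^{O(\mu)}$ bits. It is therefore determined by its residues modulo $2^{O(\mu)}$ primes of $O(\mu)$ bits each.

Computing the array entries and their residues takes depth $O(\mu)$. Modulo each small prime, the expression has $O(\Delta+\beta)=O(\mu)$ layers of arithmetic, each of depth $O(\log\mu)$. Recovering the integer takes a fixed linear combination, a division and a comparison. This recovery and the final check modulo $p$ take depth $O(\mu)$. There are $2^{O(\mu)}$ tests, so the whole formula can be printed in the stated time. $\square$

A true claim need not have a valid certificate. When it has none, we gain a hard function.

**Lemma 5.** *Suppose $(z,\lambda)$ is true and has no valid $\mu$-certificate. Then $\mu<4\lambda+8$. Furthermore, some program of length $O(|z|+\log\lambda)$ produces, in time $2^{O(\lambda)}$, truth tables $f$ on $O(\lambda)$ variables with $D(f)>\mu$.*

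*Proof.* Call $(p,\omega,E_0,\dots,E_{j-1})$ an *honest prefix of length $j$* if it has the required syntax, $E_0$ describes an accepting tableau, and each later tuple describes the arrays prescribed by Lemma 3(b). Honest prefixes of length $0$ exist. One of length $J+1$ would be a valid certificate. Let $j\le J$ be the greatest length that occurs.

The program contains $z,\lambda,\mu$ and $j$. It guesses a prefix of length $j$ and checks by exhaustive computation that the prefix is honest. If $j=0$, it then guesses and checks an accepting tableau. If $j>0$, it computes the arrays prescribed for level $j$.

In either case it obtains $\lambda^{O(1)}$ Boolean tables on at most $\ell_0$ variables. One of them has depth greater than $\mu$, since otherwise the prefix could be extended. In particular $\mu<2\ell_0$, so the entire computation takes time $2^{O(\lambda)}$. The program outputs a single function that has all these tables as restrictions, using $O(\log\lambda)$ extra variables to select among them. $\square$

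## 4 Robust Simulations of Promise Problems

### 4.1 Generators

We must convert hard functions into fooling lists with only a polynomial increase in running time. A *$k$-junta* is a function that depends on at most $k$ of its variables. The following is a form of the generators of [NW94, BFNW93, IW97] in which the sets of the design may have large intersections.

**Lemma 6.** *There is a constant $c_1$ for which the following holds. Let $d=c_1\lceil\log s\rceil$ and $d\le k\le\ell\le s$. From the truth table of $f:\{0,1\}^\ell\to\{0,1\}$, one can compute in time $2^{O(\ell^2/k)}$ a list of $s$-bit strings. This list fools size $s$ unless $f$ is computed by a formula of depth at most $d$ with $k$-juntas at its leaves.*

The proof is in the appendix.

When the exception occurs, one of the juntas is almost as hard as $f$. Following Impagliazzo, Shaltiel and Wigderson [ISW06], we then continue with the juntas. Nondeterminism lets us guess them.

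**Lemma 7.** *There is a constant $c_2$ for which the following holds. Let $2\Lambda\le s$. Suppose that a program $z$ produces, in time $2^\Lambda$, truth tables $f$ on at most $\Lambda$ variables with*
$$D(f)>c_2\lceil\log s\rceil\lceil\log\log s\rceil.$$
*Then some program of length $O(|z|+\log s)$ produces, in time $2^{O(\Lambda)}$, lists that fool size $s$.*

*Proof.* Round $\Lambda$ up to a power of two, and pad the tables to exactly $\Lambda$ variables. With $d$ as in Lemma 6, define
$$m_0=\Lambda,\qquad k_i=\max\{d,\ m_i^2/(4\Lambda)\},\qquad m_{i+1}=2k_i.$$
Stop at the first index $I$ with $m_I\le2d$. For $i<I$ we have $m_i=\Lambda/2^{2^i-1}$, so $I\le\log\log\Lambda+2$. For these $i$ we also have $d\le k_i\le m_i$ and $m_i^2/k_i\le4\Lambda$.

Suppose that a function $f_i$ on $m_i$ variables is a depth-$d$ formula of $k_i$-juntas. List the truth tables of these juntas, of which there are at most $2^d$, as one function $f_{i+1}$. It needs $d+k_i\le m_{i+1}$ variables, and we pad it to $m_{i+1}$. Call any such function a *successor* of $f_i$. It satisfies $D(f_i)\le d+D(f_{i+1})$.

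A sequence of successors $f_0,\dots,f_I$ starting from an output of $z$ would give $D(f_0)\le(I+4)d$. This is impossible if $c_2$ is large enough. Let $j<I$ be the largest index reached by any sequence starting from any output of $z$.

The new program runs $z$, and guesses and checks such a sequence $f_0,\dots,f_j$ together with its formulas. It then applies Lemma 6 to $f_j$ with $k=k_j$. By the choice of $j$, the function $f_j$ has no successor, so the resulting list fools size $s$. Every step takes time $2^{O(\Lambda)}$. $\square$

### 4.2 The Simulation

Write $\langle\alpha,u\rangle=1^{|\alpha|}0\alpha u$. Fix a nice function $s$ and an arbitrary verifier $A$, which need not be a protocol. On an input $x=\langle\alpha,u\rangle$ with $|\alpha|=n$, we give $A$ proofs of length $s(n)$ and stop it after $s(n)$ steps. If it has not printed a circuit by then, its test is the constant $0$.

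Call such an input *eligible* if $|x|\le s(n)$ and every test $A(x,y)$ is equivalent to a formula of size at most $s(n)$. An eligible input is *positive* if some test accepts with probability at least $2/3$. It is *negative* if every test accepts with probability at most $1/3$.

**Theorem 8.** *There is an absolute constant $c$ for which the following holds. For every nice $s$ and every verifier $A$, put $S(n)=s(s(n)^c)$. Then there is a language $U\in\mathsf{FMA}[\mathrm{ap}_2\circ S]$ such that, for infinitely many strings $\alpha$, the language $U$ contains every positive input $\langle\alpha,u\rangle$ and no negative one.*

*Proof.* We take $c\ge5$ and fix its value at the end. Throughout, $n$ is large enough in terms of $A$ and $s$. Inputs with smaller $n$ are excluded from $U$.

*The language.* On input $x=\langle\alpha,u\rangle$, read $\alpha$ as a self-delimiting encoding of a program $\gamma$ and an integer $\lambda$, followed by padding. Exclude $x$ from $U$ unless it has this form, $|x|\le s(n)$, and
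$$\log s(n)\le\lambda\le s(n)^4.\tag{6}$$

Let $z_x$ be the following program. It runs $\gamma$ for $2^\lambda$ steps, and rejects unless $\gamma$ accepts with a nonempty list of $s(n)$-bit strings. It then guesses $y$, and accepts if $A(x,y)$ accepts at least half of the list. This program has length $O(s(n))$ and runs in time $2^{c_3\lambda}$. Put
$$\mu=c_2\lceil\log S(n)\rceil\lceil\log\log S(n)\rceil,$$
and note that $|z_x|,c_3\lambda\le2^\mu$. Define
$$x\in U\iff(z_x,c_3\lambda)\text{ has a valid $\mu$-certificate}.$$

Lemma 4 gives a protocol for $U$ that is correct on **every** input, regardless of what $\gamma$ does. Since $\mu\log\mu=O(\log S\,(\log\log S)^2)$ and $n\le|x|$, we have $U\in\mathsf{FMA}[\mathrm{ap}_2\circ S]$.

*Initial generators.* Call $(n,\lambda)$ *equipped* if (6) holds and some program $\gamma$ of length at most $n/4$ produces, in time $2^\lambda$, lists that fool size $s(n)$. Since $\log s(n)=o(n)$, the pair $(\gamma,\lambda)$ then fits into a string $\alpha$ of length $n$.

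The pair $(n,s(n)^4)$ is equipped for every large $n$. Indeed, there are $2^{O(s\log s)}$ formulas of size at most $s=s(n)$. By a Chernoff bound, some list of $s^2$ strings fools them all. A program of length $O(\log s)$ finds such a list in time $2^{O(s^3)}$.

*Progress from failure.* Let $(n,\lambda)$ be equipped, with corresponding string $\alpha$. If $x=\langle\alpha,u\rangle$ is negative, then each of its tests accepts at most $1/3+1/10<1/2$ of any list produced by $\gamma$. Its claim is false, so $x\notin U$. If $x$ is positive, its claim is true, because $2/3-1/10>1/2$.

Thus $\alpha$ is as required unless some true claim $(z_x,c_3\lambda)$ has no valid $\mu$-certificate. Suppose this happens. Lemma 5 gives $\mu=O(\lambda)$. It also gives a program of length $O(s(n))$ that produces tables of depth greater than $\mu$, on at most $\Lambda$ variables and in time $2^\Lambda$, for some $\Lambda=O(\lambda)$.

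By (6) and $c\ge5$, we have $2\Lambda\le S(n)$. Lemma 7 therefore gives a program of length $O(s(n)+\log S(n))$ that produces, in time $2^{c_4\lambda}$, lists fooling size $S(n)$. Here $c_4$ does not depend on $c$. Since $\log S(n)\le\mu=O(\lambda)$, we may also take it large enough that $c_4\lambda\ge\log S(n)$.

Set $n'=s(n)^c$ and $\lambda'=c_4\lambda$. Then $s(n')=S(n)$, the new program has length at most $n'/4$, and (6) holds for $(n',\lambda')$. So this pair is equipped.

*Termination.* Choose an integer $c\ge\max(5,2c_4)$. Since $s(n')\ge s(n)^c$,
$$\frac{\lambda'}{\log s(n')}\le\frac12\cdot\frac{\lambda}{\log s(n)}.$$
By (6), this ratio is at least $1$ for every equipped pair. After finitely many steps we therefore reach a string $\alpha$ as required. The starting length was arbitrarily large, so there are infinitely many such strings. $\square$

## 5 Separations

### 5.1 Hierarchies

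We now combine Theorem 8 with the witness-chaining argument of [FS10]. A rejected input has only bad proofs, while an accepted input has at least one good proof. We will not need to know how the simulation treats proofs that are neither.

**Theorem 9.** *Let $t$ be nice, with $t(n)\ge\mathrm{ap}_2(n)$ for all large $n$. Some language in $\mathsf{FMA}[t^{(16)}]$ has no shallow $\mathsf{MA}[t]$ protocol. In particular, $\mathsf{FMA}[t]\subsetneq\mathsf{FMA}[t^{(16)}]$.*

*Proof.* The function $\tau=t^{(2)}$ eventually exceeds every fixed power of $t$. Enumerate all verifiers $A_1,A_2,\dots$, giving each of them proofs of length $\tau(|x|)$ and a clock of $\tau(|x|)$ steps. A verifier may ignore the end of its proof. Hence every shallow $\mathsf{MA}[t]$ protocol agrees with some $A_i$ on all long inputs, and on those inputs its tests have formulas of size at most $\tau(|x|)$.

We define a single verifier $A$. For $|\alpha|=n$ and $i\le n$, write
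$$x_w=\langle\alpha,1^i0w\rangle,\qquad m=\tau(|x_\epsilon|),$$
where $\epsilon$ is the empty string. On input $x_w$, the verifier $A$ acts as follows.

- If $|w|<m$, it reads two proofs $y_0,y_1$. For each $b\in\{0,1\}$ it takes the majority of nine runs of $A_i(x_{wb},y_b)$. It prints the AND of these two majorities, with independent coins throughout.
- If $|w|=m$, it prints the negation of $A_i(x_\epsilon,w)$.

On all other inputs it prints $0$. A majority of nine raises probability $2/3$ above $5/6$, and keeps probability $1/3$ below $1/3$.

For large $n$, all these inputs $x_w$ have length at most $t^{(4)}(n)$, and $A$ runs in time polynomial in $t^{(6)}(n)$. Apply Theorem 8 with $s=t^{(7)}$. For large $n$ we have $S\le t^{(15)}$, so we obtain a language $U\in\mathsf{FMA}[t^{(16)}]$.

Suppose that $U$ has a shallow $\mathsf{MA}[t]$ protocol, which agrees with $A_i$ on long inputs. Fix this $i$, and take a sufficiently long $\alpha$ supplied by Theorem 8. Every $x_w$ with $|w|\le m$ is then eligible.

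Let $|w|<m$. Since $A_i$ decides $U$, the input $x_w$ is positive if both $x_{w0}$ and $x_{w1}$ lie in $U$, and negative otherwise. Therefore $x_w\in U$ exactly when $x_{w0},x_{w1}\in U$. By induction,
$$x_\epsilon\in U\iff x_w\in U\text{ for every }w\in\{0,1\}^m.\tag{7}$$

If $x_\epsilon\notin U$, then each $A_i(x_\epsilon,w)$ accepts with probability at most $1/3$. Every input on the right of (7) is positive, and so belongs to $U$. This contradicts (7).

If $x_\epsilon\in U$, then some $A_i(x_\epsilon,w)$ accepts with probability at least $2/3$. The corresponding $x_w$ is negative, and so does not belong to $U$. This again contradicts (7). $\square$

Translation removes the constant number of compositions.

**Corollary 10.** *For rationals $0\le a<b$, we have $\mathsf{FMA}[\mathrm{ap}_a]\subsetneq\mathsf{FMA}[\mathrm{ap}_b]$. For rationals $1\le a<b$, we have $\mathsf{FMA}[\mathrm{qp}_a]\subsetneq\mathsf{FMA}[\mathrm{qp}_b]$.*

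*Proof.* Suppose the first two classes coincide. Padding inputs of length $n$ to length $2\,\mathrm{ap}_d(n)$ gives
$$\mathsf{FMA}[\mathrm{ap}_{b+d}]\subseteq\mathsf{FMA}[\mathrm{ap}_{a+d}]$$
for every rational $d\ge0$. Repeating this yields $\mathsf{FMA}[\mathrm{ap}_j]\subseteq\mathsf{FMA}[\mathrm{ap}_a]$ for every $j$. That contradicts Theorem 9 with $t=\mathrm{ap}_{a+2}$.

For the second statement, pad to length $2\,\mathrm{qp}_d(n)$, where $d\ge1$. A collapse gives $\mathsf{FMA}[\mathrm{qp}_{bd}]\subseteq\mathsf{FMA}[\mathrm{qp}_{ad}]$, and hence a collapse of all quasi-polynomial levels to level $a$. This contradicts Theorem 9 with $t=\mathrm{qp}_{a+1}$. $\square$

### 5.2 Space-Bounded and Unrestricted Verifiers

Let $\mathsf{LMA}[t]$ be the class of languages with Merlin–Arthur protocols in which Arthur uses time $t^{O(1)}$ and space $O(\log t)$. He has read-only, two-way access to the input, the proof and a random string.

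**Corollary 11.** *For rationals $1\le a<b$, we have $\mathsf{LMA}[\mathrm{qp}_a]\subsetneq\mathsf{LMA}[\mathrm{qp}_b]$.*

*Proof.* First, $\mathsf{FMA}[\mathrm{qp}_j]\subseteq\mathsf{LMA}[\mathrm{qp}_j]$. Merlin appends a transcript of the computation that prints the test. Arthur checks this transcript and evaluates the formula in space logarithmic in their length [Lyn77].

Second, $\mathsf{LMA}[\mathrm{qp}_a]\subseteq\mathsf{FMA}[\mathrm{qp}_{2a}]$. Repeated squaring of the configuration graph turns a space-$d$ computation into a formula of depth $O(d^2)$.

If the two classes in the statement coincided, the padding argument of Corollary 10 would place every $\mathsf{LMA}[\mathrm{qp}_j]$ inside $\mathsf{LMA}[\mathrm{qp}_a]$. Every $\mathsf{FMA}[\mathrm{qp}_j]$ would then lie inside $\mathsf{FMA}[\mathrm{qp}_{2a}]$, contrary to Corollary 10. $\square$

**Corollary 12.** *If $\mathsf{MA}[\mathrm{qp}_a]=\mathsf{MA}[\mathrm{qp}_b]$ for some rationals $1\le a<b$, then some language in $\mathsf P$ has no quasi-polynomial-size formulas.*

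*Proof.* Otherwise the circuit value problem has such formulas. For some $j\ge2$, every $\mathsf{MA}[\mathrm{qp}_a]$ protocol is then a shallow $\mathsf{MA}[\mathrm{qp}_j]$ protocol. By padding, the assumed collapse gives such a protocol for every language in every $\mathsf{FMA}[\mathrm{qp}_k]$. This contradicts Theorem 9 with $t=\mathrm{qp}_j$. $\square$

## 6 Conclusion and Open Problems

For formula verifiers, the bounded-error promise can be enforced on all inputs at almost polynomial cost. The resulting simulation preserves the intended answers on stretches long enough for diagonalization.

The main open problem is to handle arbitrary circuits as tests. Lemma 3 needs an arithmetization whose degree is smaller than the number of points over which Arthur can afford to sum. The recent Merlin–Arthur protocols of Williams and Xi [WX26] have no depth restriction, but their verifier takes time polynomial in the number of assignments being checked. Our recursion needs a verifier far faster than that.

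One could also hope for a polynomial gap. We lose one factor of $\log\log n$ in the exponent in Lemma 4 and another in Lemma 7.

Finally, the stretches found by Theorem 8 may be very far apart. It remains open whether these hierarchies hold as significant separations.

## References

- [AKS04] M. Agrawal, N. Kayal, N. Saxena. PRIMES is in P. *Annals of Mathematics*, 2004.
- [AW09] S. Aaronson, A. Wigderson. Algebrization: a new barrier in complexity theory. *ACM Transactions on Computation Theory*, 2009.
- [Bar02] B. Barak. A probabilistic-time hierarchy theorem for "slightly non-uniform" algorithms. RANDOM 2002.
- [BBHR18] E. Ben-Sasson, I. Bentov, Y. Horesh, M. Riabzev. Fast Reed–Solomon interactive oracle proofs of proximity. ICALP 2018.
- [BCH86] P. Beame, S. Cook, H. J. Hoover. Log depth circuits for division and related problems. *SIAM Journal on Computing*, 1986.
- [BFNW93] L. Babai, L. Fortnow, N. Nisan, A. Wigderson. BPP has subexponential time simulations unless EXPTIME has publishable proofs. *Computational Complexity*, 1993.
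- [CLORS23] L. Chen, Z. Lu, I. Oliveira, H. Ren, R. Santhanam. Polynomial-time pseudodeterministic construction of primes. FOCS 2023.
- [CNS99] J.-Y. Cai, A. Nerurkar, D. Sivakumar. Hardness and hierarchy theorems for probabilistic quasi-polynomial time. STOC 1999.
- [Coo72] S. Cook. A hierarchy for nondeterministic time complexity. STOC 1972.
- [FS04] L. Fortnow, R. Santhanam. Hierarchy theorems for probabilistic polynomial time. FOCS 2004.
- [FS10] L. Fortnow, R. Santhanam. Robust simulations and significant separations. arXiv, December 2010.
- [FST05] L. Fortnow, R. Santhanam, L. Trevisan. Hierarchies for semantic classes. STOC 2005.
- [GLV24] K. Gajulapalli, Z. Li, I. Volkovich. Oblivious complexity classes revisited: lower bounds and hierarchies. FSTTCS 2024.
- [HVV06] A. Healy, S. Vadhan, E. Viola. Using nondeterminism to amplify hardness. *SIAM Journal on Computing*, 2006.
- [IKW02] R. Impagliazzo, V. Kabanets, A. Wigderson. In search of an easy witness: exponential time vs. probabilistic polynomial time. *Journal of Computer and System Sciences*, 2002.
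- [Imp95] R. Impagliazzo. Hard-core distributions for somewhat hard problems. FOCS 1995.
- [ISW06] R. Impagliazzo, R. Shaltiel, A. Wigderson. Reducing the seed length in the Nisan–Wigderson generator. *Combinatorica*, 2006.
- [IW97] R. Impagliazzo, A. Wigderson. P = BPP if E requires exponential circuits: derandomizing the XOR lemma. STOC 1997.
- [Jun85] H. Jung. Depth efficient transformations of arithmetic into Boolean circuits. FCT 1985.
- [Kab01] V. Kabanets. Easiness assumptions and hardness tests: trading time for zero error. *Journal of Computer and System Sciences*, 2001.
- [KV87] M. Karpinski, R. Verbeek. Randomness, provability, and the separation of Monte Carlo time and space. In *Computation Theory and Logic*, LNCS 270, 1987.
- [Lin44] Yu. V. Linnik. On the least prime in an arithmetic progression. *Matematicheskii Sbornik*, 1944.
- [LOS21] Z. Lu, I. Oliveira, R. Santhanam. Pseudodeterministic algorithms and the structure of probabilistic time. STOC 2021.
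- [Lyn77] N. Lynch. Log space recognition and translation of parenthesis languages. *Journal of the ACM*, 1977.
- [MP06] D. van Melkebeek, K. Pervyshev. A generic time hierarchy for semantic models with one bit of advice. CCC 2006.
- [NW94] N. Nisan, A. Wigderson. Hardness vs randomness. *Journal of Computer and System Sciences*, 1994.
- [Per07] K. Pervyshev. On heuristic time hierarchies. CCC 2007.
- [RW26] H. Ren, R. Williams. Near-maximum circuit lower bounds for exponential time with Merlin–Arthur queries. arXiv:2607.09963, 2026.
- [Spi71] P. Spira. On time-hardware complexity tradeoffs for Boolean functions. Fourth Hawaii International Symposium on System Sciences, 1971.
- [Wil16] R. Williams. Strong ETH breaks with Merlin and Arthur: short non-interactive proofs of batch evaluation. CCC 2016.
- [WX26] R. Williams, Z. Xi. Short non-interactive proofs for time-space computations. arXiv:2612.30022, 2026.

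## Appendix

*Proof of Lemma 6.* Call a function *simple* if it is a formula of depth $O(\log s)$ with $k$-juntas at its leaves. All implied constants in this proof are independent of $c_1$, which we choose last. We construct the list and show that it fools size $s$ unless $f$ is simple.

**Encoding.** Put $b=\lceil\log\ell\rceil$, $r=\lceil\ell/b\rceil$ and $K=\mathbb F_{2^{3b}}$. Embed $\{0,1\}^\ell$ in $K^r$ by cutting strings into blocks of at most $b$ bits and padding each block with zeros. Interpolation extends $f$ to a polynomial $\hat f:K^r\to K$ of total degree less than $r2^b\le2\ell^2$.

For $x\in K^r$ and $w\in\{0,1\}^{3b}$, let $g(x,w)$ be the inner product modulo $2$ of $\hat f(x)$ and $w$. The function $g$ has $\ell'$ input bits, where $\ell\le\ell'=O(\ell)$. Put $\delta=1/(6\ell^2|K|)$, so that $\delta\ge s^{-O(1)}$.

We claim that if a simple function $g'$ differs from $g$ on at most a $\delta$ fraction of inputs, then $f$ is simple. The functions $g'(x,\cdot)$ and $g(x,\cdot)$ coincide for all but a $1/(6\ell^2)$ fraction of the points $x$. Fix $2\ell^2$ distinct nonzero elements $\tau\in K$. Interpolation along lines gives fixed strings $w_\tau$ such that
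$$f(x)=\bigoplus_\tau g(x+\tau v,w_\tau)\qquad\text{for all }x\in\{0,1\}^\ell,\ v\in K^r.$$

For each $x$ and a random $v$, replacing $g$ by $g'$ preserves this value with probability at least $2/3$. So a majority over $O(\ell)$ suitably fixed choices of $v$ is correct for every $x$. Once $v$ is fixed, each input bit of $g'$ is a constant or a literal of $x$, and juntas remain juntas. The parity and majority add depth $O(\log s)$. This proves the claim.

**The list.** Put $\kappa=\lceil40s/\delta\rceil$ and $N=s\kappa$. Choose $c_1$ so that $2^d\ge N$.

There are sets $I_1,\dots,I_N$, each of size $\ell'$, in a universe of size $m=O(\ell^2/k)$, whose pairwise intersections have size at most $k$. To see this, take $\ell'$ disjoint blocks of size $\lceil6\ell'/k\rceil$ and pick one random element from each. The chance of meeting a given earlier set in at least $k$ elements is at most
$$\binom{\ell'}{k}\Big(\frac{k}{6\ell'}\Big)^k<2^{-k}\le\frac1N.$$
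Greedy exhaustive search therefore finds the sets in time $2^{O(m)}$.

A seed consists of a string $y\in\{0,1\}^m$ and $2\ell'$ further bits. The latter specify pairwise independent uniform strings $v_1,\dots,v_N\in\{0,1\}^{\ell'}$. Put $x_i=y|_{I_i}\oplus v_i$. Divide the $N$ terms $g(x_i)$ into $s$ groups of size $\kappa$, and output the parity of each group. Running over all seeds produces a list in time $2^{O(\ell^2/k)}$.

**A hard-core measure.** Assume that $f$ is not simple, and put $\eta=1/(20N)$. Let $\mathcal C$ consist of the functions $T(h_1,\dots,h_s)$ on $\ell'$ bits, where $T$ is a formula of size at most $s$ and each $h_j$ is a parity of $\kappa$ many $k$-juntas. The class $\mathcal C$ is finite and closed under negation, and its members are simple.

There is a function $M:\{0,1\}^{\ell'}\to[0,1]$ with $\mathbb E[M]\ge\delta$ such that
$$\Big|\mathbb E_x\big[M(x)(-1)^{g(x)+B(x)}\big]\Big|<\eta\qquad\text{for all }B\in\mathcal C.\tag{8}$$
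This is the hard-core lemma of [Imp95], and we recall Nisan's proof of it.

If there were no such $M$, the minimax theorem would give a distribution on $B\in\mathcal C$ whose average correlation with $g$ is at least $\eta$ under every $M$ of mean at least $\delta$. Consider the set of $x$ with $\mathbb E_B(-1)^{g(x)+B(x)}<\eta$. It has density less than $\delta$, since otherwise its indicator function would be a counterexample. A majority of $O(\ell'/\eta^2)$ suitably chosen members of $\mathcal C$ equals $g$ everywhere outside this set. That majority is simple, so the claim above would make $f$ simple.

**The hybrid argument.** We proceed as in [HVV06]. Fix a formula $T$ of size at most $s$. For $i=1,\dots,N$ in turn, change the $i$-th term as follows. Choose an independent uniform $\theta_i\in[0,1)$. If $\theta_i<M(x_i)$, replace $g(x_i)$ by a fresh uniform bit.

To analyze step $i$, fix all the strings $v_j$, the bits of $y$ outside $I_i$, and the auxiliary randomness of the other terms. Then $x_i$ is uniform, and every other term is a $k$-junta of $x_i$. Let $B_a(x_i)$ be the output of $T$ when the $i$-th term is set to $a$. Both $B_0$ and $B_1$ belong to $\mathcal C$. By (8), the change in acceptance probability has absolute value
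$$\frac14\Big|\mathbb E_x\big[M(x)(-1)^{g(x)}\big((-1)^{B_1(x)}-(-1)^{B_0(x)}\big)\big]\Big|\le\frac\eta2.$$
All $N$ steps together change the acceptance probability by at most $1/40$.

The events $\theta_i<M(x_i)$ are pairwise independent, and each has probability $\mathbb E[M]\ge\delta$. By Chebyshev's inequality, a given group contains no replaced term with probability at most $1/(\delta\kappa)$. So, except with probability at most $s/(\delta\kappa)\le1/40$, every group contains a fresh uniform bit. In that case the output is uniform.

The total error is at most $1/20$, so the list fools size $s$. Finally, choose $c_1$ large enough that $d$ also bounds the depth of the simple representation of $f$ obtained above. $\square$
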